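\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defe}{Definition}
\def\eps{\varepsilon}

\title{A SHORT PROOF OF THE DUALITY THEOREM FOR MEASURABLE FUNCTIONS
OF TWO VARIABLES, AND VIRTUAL CONTINUITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kantorovich's classical theorem expresses the value of a transportation
problem through functions of one variable. Vershik, Zatitskiy and Petrov found
its analogue for an arbitrary measurable function, defined only almost
everywhere. We prove their theorem by one separation from an open ball,
followed by the Lebesgue decomposition. No truncation, discretization or
extraction of subsequences is needed, and an optimal majorant is obtained at
once. We also give direct proofs of their descriptions of the space $VC^1$ of
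virtually continuous functions and of its dual, and recover the embedding
theorems.
\end{abstract}

\section{Introduction. Majorants, Kantorovich duality}

\subsection{The norm and the duality theorem}

Let $(X,\mu)$ and $(Y,\nu)$ be standard atomless probability spaces, and let
$m=\mu\times\nu$. The notions we study are invariant under isomorphisms mod~$0$
of the factors. So until Section~\ref{appl} both factors are $[0,1]$ with
Lebesgue measure, and ``continuous'' refers to the usual topology unless another
is named. Functions are real-valued.

\begin{defe}
A \emph{majorant} of a measurable function $f$ on $X\times Y$ is a pair of
non-negative integrable Borel functions $a,b$ with $|f(x,y)|\le a(x)+b(y)$
almost everywhere. Put
$$
\|f\|=\inf\Big\{\int a\,d\mu+\int b\,d\nu:\ (a,b)\text{ is a majorant of }f\Big\},
\qquad \inf\varnothing=\infty .
$$
Let $\mathcal S$ be the set of \emph{subbistochastic} functions, that is,
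measurable $h\ge0$ with $\int h(x,y)\,d\nu(y)\le1$ and
$\int h(x,y)\,d\mu(x)\le1$ almost everywhere.
\end{defe}

Clearly $\|f\|_{L^1}\le\|f\|\le\|f\|_{L^\infty}$. In \cite{VZP1} the functions
$a,b,h$ may change sign; taking absolute values reduces that setting to ours.

We regard the following formula as the main theorem of \cite{VZP1}. The last
sentence of the statement is a by-product of the proof.

\begin{theorem}\label{dual}
For every measurable function $f$ on $X\times Y$,
$$
\|f\|=\sup\Big\{\int |f|\,h\,dm:\ h\in\mathcal S\Big\},
$$
where both sides may be infinite. Continuous functions $h$ suffice in the
supremum, and the infimum defining $\|f\|$ is attained when it is finite.
\end{theorem}

The whole proof is in Section~\ref{proof}. The rest of Section~\ref{main}
proves the two companion theorems, which identify the space $VC^1$ and its
dual. All three were announced in \cite{VZP1} and proved in \cite{VZP2}.

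The authors of \cite{VZP1} point out the obstacle to Theorem~\ref{dual}: the
positive cone of $L^1$ has no interior points. The usual remedy is to show
first that $\{f:\|f\|\le1\}$ is closed in $L^1$, and then to separate. Bounded
sequences of majorants need not have weak limits in $L^1$, so this requires a
substitute for compactness, such as Koml\'os's theorem \cite{Ko}. As I recall
it, this is the route of \cite{VZP2}, though I have not been able to recheck
that part of their text.

Here that stage disappears. Instead of constructing $h$ from the absence of a
small majorant, we construct the majorant from the absence of a good $h$. This
moves the separation to the space of \emph{marginals} of continuous functions,
where subbistochasticity means belonging to the unit ball.

See \cite{HHP} for a closely related duality between tilings and covers of
graphons, and \cite{Ke} for the different problem in which the inequality must
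hold everywhere and singular plans are allowed. Theorem~\ref{dual} can also be
read as a case of the K\"othe duality between sums and intersections of function
spaces. We use none of these results.

\subsection{Classical tools}

The proof of Theorem~\ref{dual} needs Fubini's theorem and three other textbook
facts.

\begin{itemize}
\item \emph{Hahn--Banach.} If a non-empty convex subset of a normed space misses
the open unit ball, then some functional of norm $1$ is at least $1$ on it.

\item \emph{Riesz.} Let $T$ be a compact metric space. Each bounded functional
on $C(T)$ is given by a unique finite signed Borel measure $\eta$, which is
positive if the functional is. For continuous $u\ge0$,
\begin{equation}\label{riesz}
\int u\,d|\eta|=\sup\Big\{\int g\,d\eta:\ g\in C(T),\ |g|\le u\Big\}.
\end{equation}

\item \emph{Lebesgue decomposition.} Outside a suitable Borel set of Lebesgue
measure zero, a finite positive Borel measure on $[0,1]$ has a density.
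\end{itemize}

For the companion theorems we add Luzin's theorem in one variable and Tietze's
extension theorem.

\section{Duality and virtual continuity}\label{main}

\subsection{Proof of the duality theorem}\label{proof}

\begin{proof}[Proof of Theorem~\ref{dual}]
We may assume $f\ge0$. For any majorant $(a,b)$ and any $h\in\mathcal S$,
$$
\int fh\,dm\le\int\big(a(x)+b(y)\big)h\,dm\le\int a\,d\mu+\int b\,d\nu .
$$
Let $s$ be the supremum of $\int fh\,dm$ over \emph{continuous}
$h\in\mathcal S$. It remains to find, when $s<\infty$, a majorant with
$\int a\,d\mu+\int b\,d\nu\le s$. Taking $h=1$ gives $\int f\,dm\le s$. Thus $f$
is integrable, the case $s=0$ is trivial, and we may scale $f$ so that $s=1$.

For continuous $h\ge0$, join its two marginals into one continuous function $Ph$
on the disjoint union $X\sqcup Y$:
$$
Ph(x)=\int h(x,y)\,d\nu(y),\qquad Ph(y)=\int h(x,y)\,d\mu(x).
$$
Since $s=1$, homogeneity gives $\int fh\,dm\le\max Ph$. Therefore the non-empty
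convex set
$$
D=\Big\{Ph:\ h\ge0\text{ is continuous},\ \int fh\,dm=1\Big\}
$$
misses the open unit ball of $C(X\sqcup Y)$. By the Hahn--Banach and Riesz
theorems, there is a signed measure of total variation $1$ against which every
function in $D$ has integral at least $1$. These functions are non-negative, so
we may replace the measure by its variation. Call the parts of this positive
measure on $X$ and $Y$ respectively $\alpha$ and $\beta$. Then
$\alpha(X)+\beta(Y)=1$, and for every continuous $h\ge0$,
$$
\int fh\,dm\le\int_X Ph\,d\alpha+\int_Y Ph\,d\beta
=\int h\,d(\alpha\times\nu+\mu\times\beta).
$$
(If the left side is not zero, rescale $h$ to make it $1$.) Hence, as measures,
\begin{equation}\label{dom}
f\cdot m\le\alpha\times\nu+\mu\times\beta .
\end{equation}

Outside null sets $A\subset X$ and $B\subset Y$, the measures $\alpha$ and
$\beta$ have densities $a$ and $b$. On $(X\setminus A)\times(Y\setminus B)$,
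which has full $m$-measure, the right side of \eqref{dom} has density
$a(x)+b(y)$. So $f(x,y)\le a(x)+b(y)$ almost everywhere, and
$\int a\,d\mu+\int b\,d\nu\le\alpha(X)+\beta(Y)=1$.
\end{proof}

For functions of $k$ variables the same proof works in
$C(X_1\sqcup\dots\sqcup X_k)$.

\subsection{Virtual continuity and Luzin's theorem}

A semimetric on a measure space is \emph{admissible} if it is measurable in the
pair of variables and is separable on a set of full measure. We use the
terminology of \cite{VZP2}, which distinguishes a function from its class
mod~$0$.

\begin{defe}\label{vc}
A measurable function $f$ is \emph{properly virtually continuous} if for every
$\eps>0$ it is continuous on some product $(X',\rho_X)\times(Y',\rho_Y)$, where
$X'\subset X$ and $Y'\subset Y$ have measure at least $1-\eps$ and
$\rho_X,\rho_Y$ are admissible semimetrics. Any function equal to such an $f$
almost everywhere is \emph{virtually continuous}, and $f$ is its \emph{proper
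version}.
\end{defe}

Call $K\times L$ an \emph{$\eps$-rectangle} if $K,L\subset[0,1]$ are compact sets
of measure greater than $1-\eps$ whose non-empty relatively open subsets all
have positive measure. The last condition is achieved by deleting a null set:
pass to the support of the restricted measure. Two properties will be used.
\begin{itemize}
\item A non-strict inequality between continuous functions on an
$\eps$-rectangle holds everywhere on it if it holds almost everywhere.
\item By Luzin's theorem, any $\eps$-rectangle contains another on which finitely
many given measurable functions of one variable are continuous.
\end{itemize}

\begin{lemma}\label{luzin}
A measurable function is properly virtually continuous if and only if for every
$\eps>0$ its restriction to some $\eps$-rectangle is continuous.
\end{lemma}

\begin{proof}
The usual metric is admissible, which gives sufficiency. Conversely, take $X'$
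and $\rho=\rho_X$ from Definition~\ref{vc} for $\eps/2$. After deleting a null
set, we may assume that $\rho(\cdot,z)$ is measurable for all $z\in X'$ and that
$X'$ has a countable $\rho$-dense subset $Z$. Luzin's theorem, applied with
summable errors, gives a compact $K\subset X'$ with $\mu(K)>1-\eps$ on which all
$\rho(\cdot,z)$, $z\in Z$, are continuous. If $x_n\to x$ in $K$, then
$$
\limsup_n\rho(x_n,x)\le\inf_{z\in Z}\lim_n\big(\rho(x_n,z)+\rho(x,z)\big)
=2\inf_{z\in Z}\rho(x,z)=0 .
$$
Choose $L\subset Y'$ likewise. The function is continuous on $K\times L$, and it
remains to pass to supports.
\end{proof}

In particular, properly virtually continuous functions form a vector space.

\begin{lemma}\label{point}
Let $f$ be properly virtually continuous with a majorant $(a,b)$. There are Borel
sets $X_0,Y_0$ of full measure such that $f$ is Borel on $X_0\times Y_0$ and
$|f(x,y)|\le a(x)+b(y)$ at every point of $X_0\times Y_0$.
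\end{lemma}

\begin{proof}
Take $2^{-n}$-rectangles $K_n\times L_n$ on which $f,a,b$ are continuous. The
inequality holds everywhere on each of them. The sets $X_0=\liminf K_n$ and
$Y_0=\liminf L_n$ have full measure, and the rectangles cover their product.
\end{proof}

The case $a=b=0$ shows that two proper versions of one function agree on a
product of sets of full measure.

\subsection{The space $VC^1$}

A \emph{step function} is a finite linear combination of indicators of
measurable rectangles. Let $VC^1$ be the closure of the step functions in the
norm $\|\cdot\|$.

\begin{theorem}\label{closure}
A function belongs to $VC^1$ if and only if it is virtually continuous and has
finite norm. Moreover, $C(X\times Y)$ is a dense subspace of $VC^1$.
\end{theorem}

\begin{proof}
We first prove the criterion for the closure $V$ of $C(X\times Y)$.

Let $f\in V$, so that $\|f\|<\infty$. Choose continuous $f_n$ with
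$\|f-f_n\|<4^{-n}$. Adding majorants of these differences with weights $2^n$, we
get integrable $a,b$ with
$$
|f-f_n|\le2^{-n}\big(a(x)+b(y)\big)\quad\text{almost everywhere, for all }n.
$$
For any $\eps$, take an $\eps$-rectangle on which $a(x)+b(y)$ is bounded, say by
$M$. Then $|f_n-f_{n+1}|\le2^{1-n}M$ everywhere on it, so $f_n$ converges
uniformly there. Thus $\lim f_n$, set to zero where the sequence diverges, is a
proper version of $f$.

Conversely, let $f$ be properly virtually continuous with a majorant $(a,b)$.
Truncation at the levels $\pm2M$ changes $f$ by a function with majorant
$\big((a-M)_+,(b-M)_+\big)$, whose norm tends to $0$ as $M\to\infty$. So we may
assume that $f$ is bounded, say $|f|\le1$. Take an $\eps$-rectangle $K\times L$
on which $f$ is continuous. By Tietze's theorem, this restriction extends to
$g\in C(X\times Y)$ with $|g|\le1$. Then
$$
|f-g|\le2\chi_{X\setminus K}(x)+2\chi_{Y\setminus L}(y),
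$$
so $\|f-g\|\le4\eps$. Hence $f\in V$.

Step functions are bounded and, by Luzin's theorem, virtually continuous, so
they lie in $V$. Continuous functions are uniform limits of step functions.
Therefore $V=VC^1$.
\end{proof}

\subsection{Bistochastic measures and the dual space}

For a finite signed Borel measure $\eta$ on $X\times Y$, let $\|\eta\|_{\rm me}$
be the least $c$ such that the projections of $|\eta|$ are at most $c\mu$ and
$c\nu$, and $\infty$ if there is no such $c$. This is the larger of the
$L^\infty$-norms of the densities of the projections.

\begin{theorem}\label{dualspace}
The space of signed measures with $\|\eta\|_{\rm me}<\infty$ is isometrically
isomorphic to $(VC^1)^*$. The measure $\eta$ acts by
$F_\eta(f)=\int f\,d\eta$, where $f$ is taken in any proper version.
\end{theorem}

\begin{proof}
Such a measure is carried by every product of sets of full measure. By
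Lemma~\ref{point}, for a proper version $f$ and any majorant $(a,b)$,
$$
\int|f|\,d|\eta|\le\int\big(a(x)+b(y)\big)\,d|\eta|
\le\|\eta\|_{\rm me}\Big(\int a\,d\mu+\int b\,d\nu\Big),
$$
and the choice of the version does not matter. So $F_\eta$ is well defined and
$\|F_\eta\|\le\|\eta\|_{\rm me}$.

Now let $F\in(VC^1)^*$. Since $\|g\|\le\max|g|$, the restriction of $F$ to
$C(X\times Y)$ is given by a unique signed measure $\eta$. If $u\ge0$ is
continuous on $X$ and $|g(x,y)|\le u(x)$, then $\|g\|\le\int u\,d\mu$. By
\eqref{riesz},
$$
\int u(x)\,d|\eta|\le\|F\|\int u\,d\mu .
$$
The same holds on $Y$, so $\|\eta\|_{\rm me}\le\|F\|$. The functionals $F$ and
$F_\eta$ agree on the dense subspace $C(X\times Y)$, hence coincide.
\end{proof}

Thus each $f\in VC^1$ has a trace in $L^1(\lambda)$, of norm at most $\|f\|$, for
every \emph{bistochastic} measure $\lambda$, that is, a positive measure with
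projections $\mu$ and $\nu$. This includes singular measures, such as the one on
the diagonal.

\section{Applications: embedding theorems and traces}\label{appl}

For completeness we deduce the two embedding theorems of \cite{VZP1}. The
estimates in this section are not new.

\subsection{Sobolev spaces}

Let $\Omega_1\subset\mathbb R^{d_1}$ and $\Omega_2\subset\mathbb R^{d_2}$ be
domains of finite volume, as the probabilistic setting requires. All sets carry
normalized Lebesgue measure.

\begin{theorem}
Let $pl>d_2$, or $p=1$ and $l=d_2$. Then every
$f\in W=W^l_p(\Omega_1\times\Omega_2)$ is virtually continuous. For each compact
$K\subset\Omega_2$ of positive measure, restriction is a bounded operator from
$W$ to $VC^1(\Omega_1\times K)$.
\end{theorem}

\begin{proof}
As the volumes are finite, we may assume $p<\infty$. We use two classical facts
\cite{AF}: smooth functions are dense in $W$, and
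$\max_K|u|\le c_K\|u\|_{W^l_p(\Omega_2)}$ for smooth $u$.

Write $f=\sum g_n$ with $g_n$ smooth and $\sum\|g_n\|_W\le2\|f\|_W$. Put
$w_n(x)=\|g_n(x,\cdot)\|_{W^l_p(\Omega_2)}$ and $w=\sum w_n$. Then
$|g_n(x,y)|\le c_Kw_n(x)$ for $y\in K$, and Fubini's theorem and H\"older's
inequality give $\int w\le c\|f\|_W$. By Egorov's theorem, $\sum w_n$ converges
uniformly on sets $X'\subset\Omega_1$ of measure arbitrarily close to $1$. So
$\sum g_n$ converges uniformly on $X'\times K$ for every compact $K$, and $f$ is
virtually continuous. On $\Omega_1\times K$ it has the majorant $(c_Kw,0)$, and
Theorem~\ref{closure} applies.
\end{proof}

\subsection{Nuclear operators}

\begin{theorem}
The kernel $k$ of a nuclear operator from $L^2(X)$ to $L^2(Y)$ lies in $VC^1$,
and $\|k\|$ is at most the nuclear norm.
\end{theorem}

\begin{proof}
Take the Schmidt expansion $k=\sum s_n\varphi_n(x)\psi_n(y)$, with unit vectors
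$\varphi_n,\psi_n$ and $\sum s_n$ equal to the nuclear norm. The product
$\varphi_n\psi_n$ is virtually continuous by Luzin's theorem and has the majorant
$(\varphi_n^2/2,\psi_n^2/2)$, so it lies in $VC^1$. Adding these majorants shows
that the series converges to $k$ in our norm and that $\|k\|\le\sum s_n$.
\end{proof}

\section{Acknowledgements}

The five theorems are due to Vershik, Zatitskiy and Petrov. The contribution of
this note is the proof of Theorem~\ref{dual}, together with a route to
Theorems~\ref{closure} and~\ref{dualspace} that avoids thickness and the general
theory of admissible metrics.

The ingredients have well-known precedents. Obtaining a dominating measure by
separation in a space of continuous functions is the idea of Pietsch's domination
theorem \cite{Pi}. Discarding the singular part of a multiplier is familiar in
convex optimization and in the theory of function spaces, usually through the
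Yosida--Hewitt decomposition \cite{YH}. Lemmas~\ref{luzin} and~\ref{point} are
variants of statements in \cite{VZP2}, and the passage to supports comes from
there. As I recall, that paper also uses truncation for Theorem~\ref{closure} and
Riesz's theorem for Theorem~\ref{dualspace}. Our proof of Theorem~\ref{closure}
follows the standard argument for functions quasicontinuous with respect to a
capacity.

\end{document}
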